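\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\CSD}{\mathrm{CSD}}
\newcommand{\blank}{\mathit{blank}}

\title{Communication Complexity of Finding a Separating Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players hold linearly separable subsets of a known set of $n$ points in $\R^d$. Braverman, Kol, Moran and Saxena showed that they can agree on a classifier that separates the subsets using $O(d\log d\log n)$ bits, and asked whether the classifier can be made a halfspace at the same cost. We show that it cannot. Once $n$ exceeds a fixed polynomial in $d$, there are domains on which finding a separating hyperplane, or just deciding whether one exists, takes $\Omega(d^{3/2}\log n/\sqrt{\log d})$ bits, even with randomness. The previous lower bound was $\Omega(d\log n)$. Our bound also holds for distributed linear programming feasibility, and it gives a superlinear lower bound for learning halfspaces from counterexamples. The right exponent of $d$, now between $3/2$ and $2$, remains open.
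\end{abstract}

\section{Introduction}

Separating positive from negative examples by a hyperplane is one of the oldest tasks in machine learning, and it is also a form of linear programming: each example is a linear constraint on the unknown hyperplane. When the examples are collected at different sites, the sites have to talk. The basic model has a publicly known domain $U\subseteq\R^d$ of $n$ points and two players, Alice and Bob, each holding labeled examples from $U$. On a line the task is simple, since it is enough to name the extreme examples of each sign, at $\log n$ bits apiece. The question is how the cost grows with the dimension.

The known learning protocols are of two kinds. \emph{Improper} protocols may output any classifier that is consistent with the examples. Boosting gives such a protocol with $O(d\log^2 n)$ bits \cite{BBFM12,DPSV12}. Braverman, Kol, Moran and Saxena \cite{BKMS} reduced this to $O(d\log d\log n)$ and proved a lower bound of $\Omega(d\log(n/d))$. \emph{Proper} protocols must output a halfspace. They can be built from linear programming algorithms \cite{KLMY19,VWW20}, and their known bounds are larger by at least a factor of about $d$. Right after stating their improper protocol, the authors of \cite{BKMS} pose the problem of whether a proper protocol can achieve the same bound.

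Behind proper learning lies a decision problem, Convex Set Disjointness \cite{KLMY19}: do the convex hulls of the players' point sets meet? Its complexity is known to lie between $\Omega(d\log(n/d))$ and $O(d^2\log d\log n)$ \cite{BKMS}.\footnote{Lower bounds of order $d^2L$ are known when the coefficients are arbitrary $L$-bit integers \cite{VWW20}. There the domain is a grid with $\log n=\Theta(dL)$, so these bounds are also of order $d\log n$.} The value $d\log n$ is a natural barrier for lower bounds. It is the cost of writing down a solution, and both answers to the decision problem have certificates of that length.

Br\^anzei and Nisan \cite{BN} faced a similar difficulty in cake cutting, where fair allocations are short and easy to verify. They isolated a discrete problem, called crossing, and showed that many of its instances can be packed into a single one without communication. A simulation then carried the resulting lower bound over to a query model with infinite precision. Our proof has a similar outline, with a different packing. Their instances lie side by side on a line and only one has to be solved, which yields a bound on rounds through round elimination. Ours are laid on top of each other in the same coordinates and all have to be solved, which yields a bound on total communication.

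\subsection{Our Results}

\begin{definition}
Let $U\subseteq\R^d$ be finite.
\begin{itemize}
\item In $\CSD_U$, Alice gets $X\subseteq U$, Bob gets $Y\subseteq U$, and they must decide whether $\conv(X)\cap\conv(Y)=\emptyset$.
\item In \emph{proper learning over $U$}, each player gets a set of examples from $U\times\{+,-\}$. They are promised that some halfspace labels all the examples correctly, and must output such a halfspace.
\end{itemize}
\end{definition}

Our main result gets past the barrier of $d\log n$ by a polynomial factor.

\begin{theorem}\label{thm:main}
For every sufficiently large $d$ and every $n\ge d^{900}$, there is a domain $U\subseteq\R^d$ of $n$ points for which the randomized communication complexity of $\CSD_U$ is
\[
\Omega\!\left(\frac{d^{3/2}\log n}{\sqrt{\log d}}\right).
\]
\end{theorem}

There is no restriction on the number of rounds, and we have not optimized the constant $900$. The hulls are disjoint exactly when the constraints $\langle u,x\rangle\ge\theta+1$ for $x\in X$ and $\langle u,y\rangle\le\theta-1$ for $y\in Y$ have a solution $(u,\theta)$. So the bound also applies to the feasibility of linear programs with $d+1$ variables whose constraints come from a known list of $2n$.

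Two simulations give the consequences for learning. The first answers the question of \cite{BKMS} in the negative.

\begin{corollary}\label{cor:proper}
Over the domain of Theorem~\ref{thm:main}, every deterministic or randomized protocol for proper learning uses $\Omega(d^{3/2}\log n/\sqrt{\log d})$ bits. In particular, proper protocols cannot achieve $O(d\log d\log n)$ bits, or even $d\cdot\mathrm{polylog}(n)$ bits.
\end{corollary}

The second concerns a single learner who proposes halfspaces with arbitrary real coefficients and receives counterexamples.

\begin{corollary}\label{cor:queries}
Over the domain of Theorem~\ref{thm:main}, every deterministic or randomized learner that proposes only halfspaces needs $\Omega(d^{3/2}/\sqrt{\log d})$ queries.
\end{corollary}

For $n=d^{900}$, a learner that may propose arbitrary classifiers needs only $O(d\log d)$ queries, by the halving algorithm \cite{Lit88}.

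\vspace{0.1in}
\noindent{\bf The packing:}
\vspace{0.1in}

The proof goes through a discrete problem that we call \emph{blank rows}. Ignoring logarithms, an instance has $\sqrt d$ levels. Each level is a $\sqrt d\times\sqrt d$ matrix in which three rows are blank and every other row contains a single $1$. Locating the blank rows of one level costs about $d$, so the whole instance costs about $d^{3/2}$.

We express an instance as a system of linear equations in nonnegative variables. The number of equations will be the dimension, so we can afford only $O(1)$ equations for each cell of \emph{one} matrix. All levels therefore use the same equations, at geometrically decreasing scales. The danger is that two levels cancel each other's violations. To prevent this, each level is made to use up a unit of capacity at the cells where it exhibits a $1$, which keeps later levels out of those cells. This works only if the level cannot spread its weight over many cells. We force it to concentrate by adding \emph{hints} that list the locations of its $1$'s. The hints are filed under the names of the blank rows, so they do not help the players to find those rows.

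Several ingredients are borrowed. Filing a certificate under the answer that it certifies is the cheat sheet technique of Aaronson, Ben-David and Kothari \cite{ABK16}; see also \cite{AKK16,ABB+16}. A special line of a matrix that comes with pointers to witnesses in the other lines is from G\"o\"os, Pitassi and Watson \cite{GPW15}, and we use a lifting theorem of the same authors \cite{GPW17}. Encoding labels by points of a parabola and imposing priorities by separated scales are standard. The new part is that the levels can share their equations and the system still has only one solution (Lemma~\ref{lem:unique}).

\section{Model and Preliminaries}

We write $[m]=\{1,\ldots,m\}$ and take logarithms in base $2$. Halfspaces with the same intersection with $U$ are identified. We use the standard fact that there are $n^{O(d)}$ such intersections, so a halfspace can be named with $O(d\log n)$ bits.

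\subsection{Communication Complexity}

Randomized protocols have public coins and must be correct with probability at least $2/3$ on every legal input. Their cost is the worst case number of bits sent, and $R(F)$ is the least cost of a protocol for $F$. Likewise $R^{dt}(f)$ is the least worst case number of input bits read by a randomized decision tree that computes a partial Boolean function $f$ with probability at least $2/3$.

A function $f$ on $N$ bits has the following two-player version, which we denote by $f^{(m)}$. For each input bit $v$, Alice gets a \emph{pointer} $\pi_v\in[m]$ and Bob gets a \emph{table} $\tau_v:[m]\to\{0,1\}$. They must evaluate $f$ on the input whose bit $v$ equals $\tau_v(\pi_v)$.

\begin{theorem}[G\"o\"os, Pitassi and Watson {\cite[Theorem 1 and Section 2]{GPW17}}]\label{thm:lift}
For every partial Boolean function $f$ on $N$ bits and $m=N^{256}$, we have $R(f^{(m)})=R^{dt}(f)\cdot\Theta(\log N)$.
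\end{theorem}

\subsection{Why Not Count Certificates?}

No lower bound on the length of certificates can prove Theorem~\ref{thm:main}, because of the following known fact.

\begin{proposition}
Both $\CSD_U$ and its complement have nondeterministic communication complexity $O(d\log n)$.
\end{proposition}
\begin{proof}
If the hulls are disjoint, a separating halfspace is a certificate that each player can check alone. If they meet, then some $d+2$ linear equations, with one variable for each point of $X$ and each point of $Y$, have a nonnegative solution. A basic solution uses at most $d+2$ points, and the list of these points is a certificate.
\end{proof}

\section{Basic Simulations}

This section derives the two corollaries from Theorem~\ref{thm:main}.

\subsection{Simulating Proper Protocols}

\begin{lemma}\label{lem:proper}
If proper learning over $U$ has a protocol of cost $c$, then $R(\CSD_U)\le c+O(d\log n)$.
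\end{lemma}
\begin{proof}
Extend the protocol arbitrarily, with the same cost, to inputs that violate the promise. Alice labels $X$ positive, Bob labels $Y$ negative, and they run it. A player who knows the output halfspace names it. Each player then reports whether it is consistent with his or her examples, and they answer ``disjoint'' if both say yes. If the hulls meet, this never happens. If they are disjoint, the promise holds, so it happens with probability at least $2/3$.
\end{proof}

The additive term is of lower order than the bound in Theorem~\ref{thm:main}, so Corollary~\ref{cor:proper} follows.

\subsection{Simulating Counterexample Queries}

In the query model, a teacher holds a set of examples over $U$ that is consistent with some halfspace. The learner repeatedly proposes a halfspace, and the teacher either accepts it or returns a misclassified example of the teacher's choice. A learner \emph{uses $q$ queries} if, for every teacher, one of its first $q$ proposals is accepted with probability at least $2/3$. Every algorithm that identifies a halfspace over $U$ by proper equivalence queries gives such a learner. In the language of linear programming, the teacher is a separation oracle.

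\begin{lemma}\label{lem:queries}
A learner that uses $q$ queries yields a proper protocol of cost $O(q\log n)$.
\end{lemma}
\begin{proof}
Both players run the learner on the public coins. After each proposal, each player sends his or her first misclassified example, or says that there is none. They pass the first example sent to the learner, or output the proposal if none was sent. They stop after $q$ proposals. Both players can compute every proposal, so its real coefficients are never transmitted.
\end{proof}

Corollary~\ref{cor:queries} follows by dividing the bound of Corollary~\ref{cor:proper} by $O(\log n)$.

\section{Convex Set Disjointness}

\subsection{The Blank Rows Problem}

Let $s\ge32$ be a power of two and let $D=s/16$. Let $k=2^\ell$ be the power of two with $s\log s\le k<2s\log s$; in particular $k\le s^2$ and $\ell\le2\log s$. There are \emph{levels} $j\in[D]$, \emph{rows} $t\in[s]$ and \emph{positions} $w\in\{0,1\}^\ell$. An \emph{address} is a set of three rows. It is \emph{even} or \emph{odd} according to the sum of its elements.

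\begin{definition}\label{def:blank}
An input of $\blank(s)$ consists, for each level $j$, of a bit $z_j(t,w)$ for every row $t$ and position $w$, and an $\ell$-bit \emph{hint} $h_j(a,t)$ for every address $a$ and row $t$. It is promised that there are addresses $a_j$ and positions $w_{j,t}$ with the following properties.
\begin{enumerate}
\item The addresses $a_1,\ldots,a_D$ are pairwise disjoint. For each row $t$, the positions $w_{1,t},\ldots,w_{D,t}$ are distinct.
\item $z_j(t,w)=1$ if and only if $t\notin a_j$ and $w=w_{j,t}$.
\item $h_j(a_j,t)=w_{j,t}$ for all $t$, and $h_j(a,t)=0^\ell$ whenever $a\ne a_j$.
\end{enumerate}
The output is $1$ if all of $a_1,\ldots,a_D$ are even, and $0$ otherwise.
\end{definition}

The matrices $z_j$ have $\Theta(s^3\log s)$ entries in total. The problem nevertheless fits into far fewer dimensions.

\begin{lemma}\label{lem:reduction}
For every $m$, there is a domain $U$ of at most $s^7m$ points, in dimension at most $10s^2\log s$, such that $\blank(s)^{(m)}$ reduces to $\CSD_U$ with no communication.
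\end{lemma}

To prove this we build a system of linear equations in nonnegative variables. The list of equations and their right-hand sides are public. Each variable belongs to one player, who can compute all its coefficients from his or her own input. We call the value of a variable its \emph{weight}.

The building block is a \emph{port}. Some variables \emph{send} a label to the port and others \emph{receive} a label from it. Labels come from a finite set, which we identify with a set of integers in a fixed way. If variable $e$ has weight $\lambda_e$ and label $r_e$, the port consists of the three equations
\[
\sum_{e\text{ sends}}\lambda_e\,(1,r_e,r_e^2)=\sum_{e\text{ receives}}\lambda_e\,(1,r_e,r_e^2).
\]

\begin{lemma}\label{lem:port}
The senders and the receivers of a port have the same total weight. If all senders of positive weight have label $r$, then so do all receivers of positive weight.
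\end{lemma}
\begin{proof}
The first claim is the first equation. By the three equations, $\sum_e\lambda_e(r_e-r)^2$ is the same for the senders and for the receivers, and for the senders it is zero.
\end{proof}

\paragraph{The variables.}
For each level $j$ and row $t$ there is a chain of ports $P^0_{j,t},\ldots,P^{2\ell}_{j,t}$. It takes an address $a$ and spells out $h_j(a,t)$ one bit at a time. We write $\pi_{j,t,w}$ and $\tau_{j,t,w}$ for the pointer and table of the bit $z_j(t,w)$.
\begin{itemize}
\item \emph{Choosing an address.} For each $j$ and $a$, Alice has a variable $\alpha_{j,a}$. For every row $t$, it sends the label $(a,\text{empty string})$ to $P^0_{j,t}$.

\item \emph{Reading a hint.} Fix $j,t,a$, an index $b\in[\ell]$ and a string $u\in\{0,1\}^{b-1}$. Let $v$ be the input bit that stores the $b$-th bit of $h_j(a,t)$. Alice has a variable that receives $(a,u)$ from $P^{2b-2}_{j,t}$ and sends $(a,u,\pi_v)$ to $P^{2b-1}_{j,t}$. For every $p\in[m]$, Bob has a variable that receives $(a,u,p)$ from $P^{2b-1}_{j,t}$ and sends $(a,u')$ to $P^{2b}_{j,t}$, where $u'$ is $u$ followed by $\tau_v(p)$.

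\item \emph{Skipping a row or claiming a $1$.} For each $j,t,a,w$, Alice has two variables $\sigma_{j,t,a,w}$ (skip) and $\beta_{j,t,a,w}$ (claim). Both receive $(a,w)$ from $P^{2\ell}_{j,t}$.

\item \emph{Confirming a $1$.} For each $j,t,w$ and each $p$ with $\tau_{j,t,w}(p)=1$, Bob has a variable $\gamma_{j,t,w,p}$.

\item \emph{Slack.} For each $t,w$, Alice has a variable $\zeta_{t,w}$.
\end{itemize}
Every variable other than the slacks belongs to one level. We use the abbreviations
\[
B_{j,t,w}=\sum_a\beta_{j,t,a,w},\qquad
\Gamma_{j,t,w}=\sum_p\gamma_{j,t,w,p},\qquad
\rho_{j,t}=1-\sum_{i\le j}\ \sum_{a\ni t}\alpha_{i,a}.
\]

\paragraph{The equations.}
Let $\epsilon=1/(4m^2)$. Besides the ports, the system has the equations
\begin{align}
\sum_a\alpha_{j,a}&=1 &&\text{for all }j,\label{eq:address}\\
\sum_w B_{j,t,w}=\sum_w\Gamma_{j,t,w}&=\rho_{j,t} &&\text{for all }j,t,\label{eq:row}\\
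\zeta_{t,w}+\sum_j\Gamma_{j,t,w}&=1 &&\text{for all }t,w,\label{eq:capacity}\\
\sum_j\epsilon^{j}\Big(B_{j,t,w}\,g(\pi_{j,t,w})-\sum_p\gamma_{j,t,w,p}\,g(p)\Big)&=0 &&\text{for all }t,w\text{ and }g(p)=1,\,p,\,p^2.\label{eq:shared}
\end{align}
Equation \eqref{eq:row} asks each level to claim and confirm a $1$ in every row that has not been chosen so far. Equation \eqref{eq:capacity} gives each cell one unit of capacity. Equation \eqref{eq:shared} is a port that all levels share, each at its own scale. By linearity it holds for every polynomial $g$ of degree at most two.

\paragraph{The intended solution.}
Suppose the promise holds, and let $T_j=a_1\cup\cdots\cup a_j$. At level $j$ we give weight $1$ to the following variables and weight $0$ to the rest:
\begin{itemize}
\item $\alpha_{j,a_j}$, and for each $t$ the $2\ell$ reading variables that carry the address $a_j$ to the label $(a_j,h_j(a_j,t))=(a_j,w_{j,t})$;
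\item $\sigma_{j,t,a_j,w}$ for each $t\in T_j$, where $w=w_{j,t}$;
\item $\beta_{j,t,a_j,w}$ and $\gamma_{j,t,w,p}$ for each $t\notin T_j$, where $w=w_{j,t}$ and $p=\pi_{j,t,w}$.
\end{itemize}
The last variable exists because $z_j(t,w_{j,t})=1$. The ports and \eqref{eq:address} clearly hold. The addresses are disjoint, so $\rho_{j,t}$ is $0$ for $t\in T_j$ and $1$ otherwise, which gives \eqref{eq:row}. The positions in each row are distinct, so nonnegative slacks satisfy \eqref{eq:capacity}. Finally, each level by itself contributes zero to \eqref{eq:shared}.

\begin{lemma}\label{lem:unique}
If the promise holds, the intended solution is the only nonnegative solution.
\end{lemma}
\begin{proof}
Take any nonnegative solution. We show by induction on $j$ that the variables of level $j$ have their intended weights; the slacks are then determined by \eqref{eq:capacity}. Suppose this is known for all levels before $j$. Those levels contribute zero to \eqref{eq:shared}, so for every $t,w$ and every $g$ of degree at most two,
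\begin{equation}\label{eq:tail}
\sum_{i\ge j}\epsilon^{i-j}\Big(B_{i,t,w}\,g(\pi_{i,t,w})-\sum_p\gamma_{i,t,w,p}\,g(p)\Big)=0.
\end{equation}

\emph{Step 1: the address.} Let $t\in a_j$. For each position $w$, apply \eqref{eq:tail} with $g(p)=(p-\pi_{j,t,w})^2$, which lies between $0$ and $m^2$ on $[m]$. Since $z_j(t,w)=0$, every variable $\gamma_{j,t,w,p}$ has $p\ne\pi_{j,t,w}$, and hence $g(p)\ge1$. Therefore
\[
\Gamma_{j,t,w}\le\sum_p\gamma_{j,t,w,p}\,g(p)\le m^2\sum_{i>j}\epsilon^{i-j}B_{i,t,w}.
\]
Now sum over $w$ and use \eqref{eq:row}. As $0\le\rho_{i,t}\le\rho_{j,t}$ for $i>j$, we get
\[
\rho_{j,t}\le m^2\sum_{i>j}\epsilon^{i-j}\rho_{i,t}\le2\epsilon m^2\rho_{j,t}=\tfrac12\rho_{j,t}.
\]
Thus $\rho_{j,t}=0$. No earlier address contains $t$, so $\sum_{a\ni t}\alpha_{j,a}=1$. This holds for all three rows of $a_j$, so \eqref{eq:address} gives $\alpha_{j,a_j}=1$ and $\alpha_{j,a}=0$ for $a\neq a_j$.

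\emph{Step 2: the hints.} Fix any row $t$. The port $P^0_{j,t}$ now has a single sender of positive weight, and that weight is $1$. At each port of the chain except the last, exactly one receiver has any given label. Applying Lemma~\ref{lem:port} along the chain, we find that all reading variables have their intended weights. At the last port, only $\sigma_{j,t,a_j,w_{j,t}}$ and $\beta_{j,t,a_j,w_{j,t}}$ can have positive weight among the receivers, and their weights sum to $1$.

If $t\in T_j$ then $\rho_{j,t}=0$. By \eqref{eq:row}, all claims and confirmations of level $j$ in row $t$ vanish, and we are done with this row. Otherwise $\rho_{j,t}=1$, so $\beta_{j,t,a_j,w_{j,t}}=1$, and only the confirmations remain to be determined.

\emph{Step 3: the confirmations.} Let $t\notin T_j$ and $w=w_{j,t}$, so that $B_{j,t,w}=1$. Equation \eqref{eq:tail} with $g=1$, followed by \eqref{eq:capacity}, gives
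\[
1-\Gamma_{j,t,w}=\sum_{i>j}\epsilon^{i-j}\big(\Gamma_{i,t,w}-B_{i,t,w}\big)
\le\epsilon\sum_{i>j}\Gamma_{i,t,w}\le\epsilon\,(1-\Gamma_{j,t,w}).
\]
The left side is nonnegative by \eqref{eq:capacity}, so $\Gamma_{j,t,w}=1$. Then \eqref{eq:capacity} forces $\Gamma_{i,t,w}=0$ for all $i>j$, and the equality in the last display forces $B_{i,t,w}=0$ for all $i>j$. Only level $j$ is left in \eqref{eq:tail} at this cell. Taking $g(p)=(p-\pi_{j,t,w})^2$ shows that all the weight of $\Gamma_{j,t,w}$ is on $p=\pi_{j,t,w}$. By \eqref{eq:row}, level $j$ has no confirmations at other positions of row $t$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Delete the variables $\alpha_{j,a}$ with $a$ odd. By Lemma~\ref{lem:unique}, the remaining system has a nonnegative solution if and only if all of $a_1,\ldots,a_D$ are even. Write it as
\[
\sum_{e\in E_A}\lambda_ec_e+\sum_{e\in E_B}\lambda_ec_e=c_0,
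\]
where $E_A$ and $E_B$ are the variables of Alice and Bob, $c_e$ is the column of coefficients of $e$, and $c_0$ is public.

The total weight of each player is the same in every solution. Indeed, every port $P^b_{j,t}$ carries weight $1$, by \eqref{eq:address} and Lemma~\ref{lem:port}. The confirmations have total weight $M=\sum_{j}(s-3j)$, by \eqref{eq:address} and \eqref{eq:row}, and so the slacks have total weight $sk-M$. The players' totals are therefore the positive constants
\[
M_A=D+Ds(\ell+1)+sk-M,\qquad M_B=Ds\ell+M.
\]
Alice forms $X=\{M_Ac_e:e\in E_A\}$ and Bob forms $Y=\{c_0-M_Bc_e:e\in E_B\}$. Given a solution, the coefficients $\lambda_e/M_A$ and $\lambda_e/M_B$ define equal convex combinations of $X$ and of $Y$. Conversely, multiplying the coefficients of two equal convex combinations by $M_A$ and $M_B$ gives a solution. So the hulls meet if and only if the output of $\blank(s)$ is $1$.

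Let $U$ be the set of all points that belong to $X$ or to $Y$ for some input. Its dimension is the number of equations, which is
\[
3(2\ell+1)Ds+D+2Ds+4sk\le10s^2\log s.
\]
To bound $|U|$, let $G=Ds\binom s3km$. There are fewer than $k$ strings $u$ of length less than $\ell$. So over all inputs, Alice's reading variables have at most $G$ possible columns and Bob's have at most $2G$. Each of the five families $\alpha,\sigma,\beta,\gamma,\zeta$ has at most $G$ possible columns. Hence $|U|\le8G\le s^7m$.
\end{proof}

\subsection{The Communication Complexity of the Blank Rows Problem}

We now show that a decision tree must read a constant fraction of the $Dsk$ matrix entries, or as many hint bits.

\begin{lemma}\label{lem:query}
$R^{dt}(\blank(s))=\Omega(Dsk)=\Omega(s^3\log s)$.
\end{lemma}
\begin{proof}
Choose $(a_1,\ldots,a_D)$ uniformly among the tuples of pairwise disjoint even addresses. Independently for each row $t$, choose $(w_{1,t},\ldots,w_{D,t})$ uniformly among the tuples of distinct positions. Let $I$ be the resulting input. Choose a level $j$ uniformly and independently of $I$, and define two more inputs that differ from $I$ only at level $j$.
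\begin{itemize}
\item $I'$ has the same positions, but $a_j$ is replaced by a uniformly random odd address $a'_j$ that is disjoint from the addresses of the other levels.
\item $I^0$ has a $1$ at $(t,w_{j,t})$ in every row $t$ of $z_j$, and all its hints at level $j$ are zero.
\end{itemize}
The input $I^0$ violates the promise, but a decision tree can still be run on it. The outputs on $I$ and $I'$ are $1$ and $0$. So a randomized tree with $q$ queries yields, by averaging, a deterministic tree $T$ of depth at most $q$ with $\Pr[T(I)\ne T(I')]\ge1/3$. We may assume that $T$ never repeats a query.

Condition on $j$ and on all the other levels. At least $13s/16$ rows lie outside the other addresses, including at least $5s/16$ of each parity. These rows form at least $s^2/4$ pairs, and each pair can be completed in at least $5s/16-2\ge s/4$ ways to an address of either parity. Thus each of $a_j$ and $a'_j$ is uniform over at least $s^3/48$ addresses. It equals a given address with probability at most $48/s^3$, and contains a given row with probability at most $24/s$. The positions $w_{j,t}$ are independent of each other and of $a_j,a'_j$, and each is uniform over $k-D+1\ge k/2$ values.

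Let $K=\lfloor sk/3000\rfloor$. Run $T$ on $I^0$, stopping it if it is about to make its $(K+1)$-st query to level $j$. Let $L$ be the set of rows in which this run finds a $1$ of $z_j$, and let $H$ be the set of addresses whose level-$j$ hints it touches. Clearly $|H|\le K$. Each of the first $k/4$ queries to a row of $z_j$ finds a $1$ with conditional probability at most $4/k$, and at most $4K/k$ rows receive more queries than that. Hence $\mathbb E|L|\le8K/k$.

Call the run \emph{lucky} if $a_j$ or $a'_j$ meets $L$ or belongs to $H$. The run is independent of these two addresses, so, using $k\le s^2$,
\[
\Pr[\text{lucky}]\le2\left(\frac{24}{s}\cdot\frac{8K}{k}+\frac{48K}{s^3}\right)\le\frac{480K}{sk}\le\frac16 .
\]
The same bound holds when we remove the conditioning.

If the run is not lucky, then $I$, $I'$ and $I^0$ agree on every bit that it reads. In that case either $T(I)=T(I')$, or $T$ makes more than $K$ queries to level $j$ on input $I$. Since $j$ is uniform and independent of $I$, the latter event has probability at most $q/(D(K+1))$. We conclude that
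\[
\frac13\le\frac16+\frac{q}{D(K+1)},
\]
and so $q\ge Dsk/18000$.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be the largest power of two with $10s^2\log s\le d$, so $s=\Theta(\sqrt{d/\log d})$. Let $N=\lfloor n^{1/300}\rfloor$ and $m=N^{256}$. Then $N\ge d^3\ge s^6$ and $\log N=\Omega(\log n)$.

An input of $\blank(s)$ has $D\big(sk+\binom s3s\ell\big)\le s^6$ bits. Add ignored bits until there are exactly $N$. This changes neither the query complexity nor the communication complexity of the two-player version. By Theorem~\ref{thm:lift} and Lemma~\ref{lem:query},
\[
R\big(\blank(s)^{(m)}\big)=\Omega(s^3\log s\cdot\log N)=\Omega\!\left(\frac{d^{3/2}\log n}{\sqrt{\log d}}\right).
\]
Lemma~\ref{lem:reduction} reduces this problem to $\CSD_U$, for a domain in dimension at most $d$ with at most $s^7m\le N^{258}\le n$ points. Appending zero coordinates and unused points makes the dimension exactly $d$ and the size exactly $n$.
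\end{proof}

\section{Discussion}

Proper learning of halfspaces is polynomially more expensive than improper learning, but we have not determined its exact cost. Table~\ref{tab:summary} shows the current bounds.

\begin{table}[h!]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Problem & Upper bound & Lower bound\\
\hline\hline
Improper learning (bits) & $O(d\log d\log n)$ \cite{BKMS} & $\Omega(d\log n)$ \cite{BKMS}\\
\hline
Proper learning (bits) & $O(d^2\log^2n)$ & $\Omega(d^{3/2}\log n/\sqrt{\log d})$ $(*)$\\
\hline
$\CSD$ and LP feasibility (bits) & $O(d^2\log d\log n)$ \cite{BKMS} & $\Omega(d^{3/2}\log n/\sqrt{\log d})$ $(*)$\\
\hline
Proper learning (queries) & $O(d^2\log n)$ \cite{MT94} & $\Omega(d^{3/2}/\sqrt{\log d})$ $(*)$\\
\hline
\end{tabular}
\caption{Bounds for the worst domain of $n\ge d^{900}$ points in $\R^d$. Those marked $(*)$ are proved here. The upper bound in the second row comes from the last row and Lemma~\ref{lem:queries}. The last lower bound exceeds the elementary bound $\Omega(d\log n)$ when $\log n=o(\sqrt{d/\log d})$.}
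\label{tab:summary}
\end{table}

Our analysis is tight for our instances, since the players can afford to read all the matrices $z_j$. The construction stops at about $\sqrt d$ levels because each level uses up some whole rows and one position in every remaining row.

\begin{open}
Can $\CSD_U$ be solved with $d^{3/2}\cdot\mathrm{polylog}(n)$ bits over every domain of $n\ge d$ points?
\end{open}

After scaling, our domains have integer coordinates of $O(\sqrt d\log n)$ bits, and the proof depends on their widely separated magnitudes. It says nothing new about full grids, the setting of \cite{VWW20}.

\begin{open}
Does proper learning require polynomially more communication than improper learning when $U$ is a grid?
\end{open}

\begin{thebibliography}{BKMS21}

\bibitem[ABB+16]{ABB+16}
A.~Anshu, A.~Belovs, S.~Ben-David, M.~G\"o\"os, R.~Jain, R.~Kothari, T.~Lee, and M.~Santha.
Separations in communication complexity using cheat sheets and information complexity.
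In \emph{FOCS}, 2016.

\bibitem[ABK16]{ABK16}
S.~Aaronson, S.~Ben-David, and R.~Kothari.
Separations in query complexity using cheat sheets.
In \emph{STOC}, 2016.

\bibitem[AKK16]{AKK16}
A.~Ambainis, M.~Kokainis, and R.~Kothari.
Nearly optimal separations between communication (or query) complexity and partitions.
In \emph{CCC}, 2016.

\bibitem[BBFM12]{BBFM12}
M.-F.~Balcan, A.~Blum, S.~Fine, and Y.~Mansour.
Distributed learning, communication complexity and privacy.
In \emph{COLT}, 2012.

\bibitem[BKMS21]{BKMS}
M.~Braverman, G.~Kol, S.~Moran, and R.~R.~Saxena.
Convex set disjointness, distributed learning of halfspaces, and LP feasibility.
arXiv:1909.03547. Conference version in \emph{COLT}, 2021.

\bibitem[BN17]{BN}
S.~Br\^anzei and N.~Nisan.
Communication complexity of cake cutting.
arXiv preprint, 2017.

\bibitem[DPSV12]{DPSV12}
H.~Daum\'e III, J.~M.~Phillips, A.~Saha, and S.~Venkatasubramanian.
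Efficient protocols for distributed classification and optimization.
In \emph{ALT}, 2012.

\bibitem[GPW15]{GPW15}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Deterministic communication vs.\ partition number.
In \emph{FOCS}, 2015.

\bibitem[GPW17]{GPW17}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Query-to-communication lifting for BPP.
In \emph{FOCS}, 2017. arXiv:1703.07666.

\bibitem[KLMY19]{KLMY19}
D.~Kane, R.~Livni, S.~Moran, and A.~Yehudayoff.
On communication complexity of classification problems.
In \emph{COLT}, 2019.

\bibitem[Lit88]{Lit88}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
\emph{Machine Learning}, 2(4):285--318, 1988.

\bibitem[MT94]{MT94}
W.~Maass and G.~Tur\'an.
How fast can a threshold gate learn?
In \emph{Computational Learning Theory and Natural Learning Systems}, volume~1. MIT Press, 1994.

\bibitem[VWW20]{VWW20}
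S.~S.~Vempala, R.~Wang, and D.~P.~Woodruff.
The communication complexity of optimization.
In \emph{SODA}, 2020.

\end{thebibliography}

\end{document}
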